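\documentclass[10pt]{article}

\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\frkK}{\mathfrak{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gc}{\gamma_{\mathrm{c}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\step}[1]{\textbf{Step~#1.}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\theoremstyle{definition}
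\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Uniqueness of supercritical Gaussian multiplicative chaos\\ via the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bertacco and Hairer: the normalised supercritical chaos measures built from convolution approximations of a log-correlated Gaussian field converge stably to an atomic measure directed by the critical chaos. The proof uses no earlier result on supercritical chaos or on the extrema of the field, and it applies to every smooth compactly supported mollifier of unit mass. Its main step is that a weighted Laplace transform of the mass of a cube solves the one-dimensional heat equation up to a summable error.
\end{abstract}

\setcounter{tocdepth}{2}
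\tableofcontents

\section{Introduction}

Let $X$ be a centred Gaussian field on a bounded domain $D\subset\R^d$, $d\ge1$, with covariance
\begin{equation}\label{e:cov}
\E[X(x)X(y)]=-\log\abs{x-y}+g(x,y)\;,
\end{equation}
where $g$ is continuous on $\overline D\times\overline D$. Gaussian multiplicative chaos (GMC), introduced by Kahane \cite{Kah}, gives a meaning to the measure $e^{\gamma X(x)}dx$ by smoothing $X$, normalising, and removing the smoothing. For $\gamma\le\gc:=\sqrt{2d}$ the limit is a function of $X$. For $\gamma>\gc$, the \emph{supercritical} case, the limit is atomic and involves additional randomness.

Madaule, Rhodes and Vargas \cite{MRV} constructed the supercritical limit for martingale approximations of $\star$-scale invariant fields, building on Madaule's study of the maximum \cite{Mad}. They also predicted that convolution approximations would give the same limit up to a constant. This was proved by Bertacco and Hairer \cite{BHU}, for general fields and under a vanishing-moment condition on the mollifier. They write the mollified field as a martingale approximation plus independent small-scale noise, and truncate its correlations using Kahane's inequality. They then apply \cite[Theorem~C]{BHC}, which comes from a long analysis of the field around its extremal points and itself relies on \cite{Mad}.

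Here we prove the theorem of \cite{BHU} directly, with none of these ingredients. Apart from textbook tools, we use only the existence of the critical GMC, which is needed to state the result, and a coupling theorem from \cite{JSW}. Both are also used in \cite{BHU}.

\subsection{Definitions and assumptions}

Throughout, $\gamma>\gc$ is fixed and $\alpha:=\gc/\gamma\in(0,1)$. A \emph{mollifier} is any $\rho\in C_c^\infty(\R^d)$ with $\int\rho=1$; it may change sign. We put $\rho_\eps:=\eps^{-d}\rho(\cdot/\eps)$ and $X_{(\eps)}:=\rho_\eps*X$.

All the work is done for one reference field. Fix once and for all a radial, non-negative $\varphi\in C_c^\infty(B(0,1/4))$ with $\int\varphi^2=1$, and let $\frkK:=\varphi*\varphi$.

\begin{definition}
Given a white noise $\xi$ on $\R^d\times(0,\infty)$, set
\[
X^\star_s(x):=\int_0^s\!\!\int_{\R^d}\varphi(e^rx-y)\,\xi(dy,dr)\;,\qquad Y_s(x):=X_s^\star(x)-\gc s\;,
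\]
and $\CF_s:=\sigma(X^\star_r:r\le s)$. The random distribution $X^\star:=X^\star_\infty$ is the \emph{$\star$-scale invariant field} with seed $\frkK$.
\end{definition}

Thus $\E[X^\star_s(x)X^\star_{s'}(y)]=\int_0^{s\wedge s'}\frkK(e^r(x-y))\,dr$. We take a version that is continuous in $(s,x)$ and smooth in $x$.

\subsection{Main results}

The measures under study are
\begin{equation}\label{e:mu}
\mu_{\gamma,(\eps)}(dx):=\abs{\log\eps}^{\frac{3\gamma}{2\gc}}\,\eps^{-(\gamma/\sqrt2-\sqrt d)^2}\,e^{\gamma X_{(\eps)}(x)-\frac{\gamma^2}2\E[X_{(\eps)}(x)^2]}\,dx\;.
\end{equation}

\begin{definition}
For a locally finite measure $\nu$, let $\CP_\gamma[\nu]:=\sum_iz_i\delta_{x_i}$, where $(x_i,z_i)_i$ is a Poisson process with intensity $\nu(dx)\otimes z^{-1-\alpha}dz$ on $\R^d\times(0,\infty)$. When $\nu$ is a function of $X$, this describes the conditional law given $X$.
\end{definition}

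Let $\mu_{\gc}$ be the critical GMC of $X$ in the derivative normalisation (see Proposition~\ref{p:critical}), and set
\[
\bar\mu_{\gc}(dx):=e^{(d-\sqrt{d/2}\,\gamma)\,g(x,x)}\mu_{\gc}(dx)\;.
\]

\begin{theoremA}\label{t:main}
Let $\gamma>\gc$ and let $\rho$ be a mollifier. There is a constant $a_{\gamma,\rho}\in(0,\infty)$ such that, for every field $X$ as in \eqref{e:cov} with $g\in H^s_{\loc}(D\times D)$ for some $s>d$, the measures $\mu_{\gamma,(\eps)}$ converge $\sigma(X)$-stably to $a_{\gamma,\rho}\CP_\gamma[\bar\mu_{\gc}]$ as $\eps\to0$.
\end{theoremA}

\begin{remark}
This is \cite[Theorem~A]{BHU} without its assumption (A2), which asks that the derivatives of $\hat\rho$ of orders $1,\dots,d-1$ vanish at $0$ and that $\abs{\hat\rho}$ have a local maximum there. Whether (A2) is needed was left open in \cite{BHU}. Our proof does not describe the shape of the field near its extrema, which is the main subject of \cite{BHC}.
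\end{remark}

Replacing $\rho$ by $\rho_\lambda$ and $\eps$ by $\eps/\lambda$ multiplies \eqref{e:mu} by a factor that tends to a positive constant. We therefore assume from now on that $\rho$ is supported in $B(0,1/4)$. Let $Q:=[0,1]^d$ and $h(a):=1-e^{-a}$. For $t\ge0$ and $z\in\R$, define
\begin{gather*}
M_t(dx):=e^{dt}\,e^{\gamma(X^\star_{(e^{-t})}(x)-\gc t)}\,dx\;,\\
u_t(z):=\E\bigl[h\bigl(e^{-\gamma z}M_t(Q)\bigr)\bigr]\;,\qquad v_t(z):=e^{\gc z}u_t(z)\;.
\end{gather*}
Theorem~\ref{t:main} is deduced from the following estimate.

\begin{propositionA}\label{p:main}
There is $c_\star\in(0,\infty)$ such that, for every $\kappa>0$ and all $t\ge2$,
\[
\sup_{z\in\R}\,\bigl|v_t(z)-c_\star\,t^{-3/2}\,z_+\,e^{-z^2/(2t)}\bigr|\le C_\kappa\,t^{-3/2+\kappa}\;.
\]
\end{propositionA}

\begin{remark}
The idea is as follows. By scale invariance, and because $h$ is nearly additive on rare events, $v_{t+1}$ is close to the heat flow of $v_t$ at time $1$. A crude bound shows that the error has size $t^{-3/2+\kappa}$ and is concentrated near $z=0$. The first moments of the errors are therefore summable, and the odd part of $v_t$ is asymptotic to a multiple of the derivative of the heat kernel. This produces both the exponent $3/2$ and the constant $c_\star$, without identifying the errors. The additive loss in Proposition~\ref{p:main} is harmless, since the values of $z$ that matter for Theorem~\ref{t:main} will be of order $t^{1/4}$.
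\end{remark}

\begin{remark}
Several ideas are borrowed. For branching Brownian motion, the analogue of $u_t$ solves the Fisher--KPP equation \cite{DS}, and deriving Bramson's asymptotics \cite{Bra} from the Dirichlet heat equation is the method of \cite{HNRR,NRR}. Approximate recursions whose error is controlled by mixed moments of adjacent sets appear in the study of GMC tails \cite{BJ,BKNSW}. Conditioning on a coarse field and inserting a Laplace transform estimate for the fine one is the scheme of \cite{MRV}.

Closest to our last step is the work of Wong \cite{Won} on power variations of the critical GMC. It replaces the buffer zones of \cite{MRV} by Poisson approximation and mixed moment bounds, and asks whether this could streamline the supercritical theory. We do the same in Lemma~\ref{l:star}. The input in \cite{Won} is the known tail of the critical GMC. What we add is a short derivation of the corresponding supercritical input, Proposition~\ref{p:main}.
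\end{remark}

\subsection{Outline}

Section~\ref{s:prelim} states the results we quote and proves three elementary lemmas. In Section~\ref{s:proofs} we state four estimates for $M_t$, and use them to prove first Theorem~\ref{t:main} and then Proposition~\ref{p:main}. The four estimates are proved in Section~\ref{s:estimates}, which does not rely on either main result.

\section{Background and preliminaries}\label{s:prelim}

\subsection{Basic notation}

We write $\nu(f)$ for $\int f\,d\nu$. Cubes are closed and axis-parallel. A \emph{step function} is a finite non-negative combination of indicators of half-open dyadic cubes. We denote by $B$ a standard Brownian motion, by $p_t$ the density of $B_t$, and by $P_t$ convolution with $p_t$. Constants $C,c>0$ may change from line to line. They may depend on $d,\gamma,\rho,\varphi$ and on fixed exponents and test functions, but never on $t,s,x,z$.

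The function $h$ is increasing, and satisfies $h(a)\le a^p$ for $p\in[0,1]$ and $h(\lambda a)\le\lambda h(a)$ for $\lambda\ge1$. In particular, $u_t(z+y)\le e^{\gamma\abs y}u_t(z)$. Since $1-h(\sum a_i)=\prod(1-h(a_i))$, we also have
\begin{equation}\label{e:bonf}
0\le\sum_ih(a_i)-h\Bigl(\sum_ia_i\Bigr)\le\sum_{i<j}h(a_i)h(a_j)\;.
\end{equation}

\subsection{Stable convergence and Poisson approximation}

Random measures $\nu_\eps$ on $D$ converge \emph{$\sigma(X)$-stably} to $\nu$ if $(Z,\nu_\eps)$ converges in law to $(Z,\nu)$ for every $\sigma(X)$-measurable $Z$, where measures carry the vague topology. By \cite[Theorem~3.17]{HL} and \cite[Theorem~4.11]{Kal}, it is enough that $\E[He^{-\nu_\eps(f)}]\to\E[He^{-\nu(f)}]$ for all non-negative $f\in C_c(D)$ and all bounded $\sigma(X)$-measurable $H\ge0$. For deterministic $\nu$, Campbell's formula gives
\begin{equation}\label{e:campbell}
\E\bigl[e^{-a\CP_\gamma[\nu](f)}\bigr]=\exp\bigl(-\alpha^{-1}\Gamma(1-\alpha)\,a^\alpha\,\nu(f^\alpha)\bigr)\;.
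\end{equation}

The next lemma is a form of the Chen--Stein bound \cite{AGG}.

\begin{lemma}\label{l:poisson}
Let $(N_A)$ be a finite family of non-negative random variables, and let $\sim$ be a reflexive relation on the indices such that $N_A$ is independent of $(N_{A'})_{A'\not\sim A}$. With $h_A:=h(N_A)$,
\[
\Bigl|\E\bigl[e^{-\sum_AN_A}\bigr]-e^{-\sum_A\E h_A}\Bigr|\le\sum_A\sum_{A'\sim A}\bigl(\E h_A\,\E h_{A'}+\one_{A'\ne A}\,\E[h_Ah_{A'}]\bigr)\;.
\]
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$ let $F(\lambda):=\E\prod_A(1-\lambda h_A)$, so that $-F'=\sum_A\E[h_A\prod_{A'\ne A}(1-\lambda h_{A'})]$. In the term indexed by $A$, delete the factors with $A'\sim A$, factorise the expectation, and then complete the product again to obtain $\E h_A\,F(\lambda)$. This shows that $\abs{F'+F\sum_A\E h_A}$ is at most the right-hand side above. Integrate this differential inequality from $F(0)=1$.
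\end{proof}

\subsection{Two results on log-correlated fields}

A change of variables shows that $X^\star$ has covariance $-\log\abs{x-y}+g^\star(x-y)$, where
\[
g^\star(x)=g^\star(0)+\int_{-\infty}^0\bigl(1-\frkK(e^rx)\bigr)\,dr
\]
is smooth. The following is therefore a special case of \cite[Theorem~A]{JSW}.

\begin{proposition}\label{p:coupling}
Let $X$ be as in Theorem~\ref{t:main} and let $D'$ be a domain with $\overline{D'}\subset D$. One can couple $X$ and $X^\star$ so that $X=X^\star+L$ on $D'$, with $L$ almost surely continuous.
\end{proposition}

Part (i) below is from \cite{DRSV}. For part (ii), see \cite[Section~5]{JSW} and \cite[Section~2]{Pow}. Short proofs are given in \cite{Lac}.

\begin{proposition}\label{p:critical}
\begin{enumerate}
\item[(i)] There is a locally finite random measure $\mu^\star_{\gc}$, charging no fixed hyperplane, such that $\int_A(-Y_r)\,e^{\gc Y_r+dr}dx\to\mu^\star_{\gc}(A)$ almost surely as $r\to\infty$, for each cube $A$.
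\item[(ii)] Let $X$ be as in Theorem~\ref{t:main}, and let $X_{(\eps)}$ be defined using any non-negative mollifier. Then $\sqrt{\pi\abs{\log\eps}/2}\;e^{\gc X_{(\eps)}-d\,\E[X_{(\eps)}^2]}dx$ converges vaguely in probability to the critical GMC $\mu_{\gc}$. For $X=X^\star$ the limit is $\mu^\star_{\gc}$.
\end{enumerate}
\end{proposition}

For any mollifier $\rho$, with $c_\rho:=-\iint\rho(y)\rho(y')\log\abs{y-y'}\,dy\,dy'$, continuity of $g$ gives
\begin{equation}\label{e:var}
\E[X_{(\eps)}(x)^2]=\abs{\log\eps}+c_\rho+g(x,x)+o(1)
\end{equation}
locally uniformly. Hence, in the coupling of Proposition~\ref{p:coupling}, part (ii) yields
\begin{equation}\label{e:critrel}
\mu_{\gc}(dx)=e^{\gc L(x)-d(g(x,x)-g^\star(0))}\,\mu^\star_{\gc}(dx)\qquad\text{on }D'\;.
\end{equation}

\subsection{Scaling and change of measure}

The measure $M_t$ is stationary, and its restrictions to two sets at distance at least $1$ are independent. By Jensen's inequality, all positive moments of $M_t(Q)$ are bounded for $t\le1$. The field $X^\star-X^\star_s$ is independent of $\CF_s$ and has the law of $X^\star(e^s\cdot)$. Consequently, for $0\le s\le t$,
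\begin{equation}\label{e:scaling}
M_t(A)=\int_{e^sA}\exp\bigl(\gamma\,\rho_{e^{-(t-s)}}*[Y_s(e^{-s}\cdot)]\bigr)\,d\widetilde M_{t-s}\;,
\end{equation}
where $\widetilde M_{t-s}$ is a copy of $M_{t-s}$ independent of $\CF_s$. We control the oscillation of $Y_s$ by
\[
G_s(x):=e^{-s}\sup\bigl\{\abs{\nabla X^\star_s(y)}:\abs{y-x}\le6d\,e^{-s}\bigr\}\;.
\]
Since $\rho$ has unit mass, \eqref{e:scaling} gives
\begin{equation}\label{e:local}
M_t(A)\le e^{\gamma Y_s(x)+CG_s(x)}\,\widetilde M_{t-s}(e^sA)\qquad\text{for }A\subset B(x,5d\,e^{-s})\;.
\end{equation}

\begin{lemma}\label{l:tilt}
Let $a\ge0$ and $q>1$. Then $\sup_s\E[e^{aG_s(x)}]<\infty$. Moreover, for every non-negative functional $\Phi$ of paths on $[0,s]$,
\begin{align}
\E\bigl[e^{\gc Y_s(x)}\,\Phi(Y_\cdot(x))\bigr]&=e^{-ds}\,\E[\Phi(B)]\;,\label{e:tilt0}\\
\E\bigl[e^{\gc Y_s(x)+aG_s(x)}\,\Phi(Y_\cdot(x))\bigr]&\le C\,e^{-ds}\,\E[\Phi(B)^q]^{1/q}\;.\label{e:tilt}
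\end{align}
\end{lemma}

\begin{proof}
The Gaussian field $y\mapsto e^{-s}\nabla X^\star_s(x+e^{-s}y)$ has covariance $-\int_0^se^{-2r}\nabla^2\frkK(e^{-r}(y-y'))\,dr$, which is bounded in $C^2$ uniformly in $s$. The first claim follows from the inequalities of Dudley and Borell--TIS \cite[Theorems~1.3.3 and~2.1.1]{AT}.

Weighting $\P$ by $e^{\gc Y_s(x)+ds}=e^{\gc X^\star_s(x)-\gc^2s/2}$ adds $\gc\int_0^r\frkK(e^{r'}(y-x))\,dr'$ to $X^\star_r(y)$, for $r\le s$. This turns $Y_\cdot(x)$ into a Brownian motion, which proves \eqref{e:tilt0}. It changes $G_s(x)$ by at most $\gc\|\nabla\frkK\|_\infty$, so \eqref{e:tilt} follows from H\"older's inequality.
\end{proof}

\begin{lemma}\label{l:max}
For $t\ge0$ and $b\in\R$, we have $\P\bigl(\sup_{s\le t,\,x\in Q}Y_s(x)>b\bigr)\le C(1+t)e^{-\gc b}$.
\end{lemma}

\begin{proof}
Cut $Q$ into $\lceil e^j\rceil^d$ equal cubes and apply \eqref{e:tilt} at their centres to get $\E\sup_Qe^{\gc Y_j}\le C$. Doob's inequality for the submartingale $\sup_Qe^{\gc X^\star_s}$ then bounds the probability that $Y_s$ exceeds $b$ on $Q$ for some $s\in[j-1,j]$ by $Ce^{-\gc b}$. Sum over $j\le t+1$.
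\end{proof}

\section{Proof of main results}\label{s:proofs}

We first state the estimates that are proved in Section~\ref{s:estimates}. They hold for all $t\ge0$ and $z\in\R$. Set
\[
\eta:=(\gamma-\gc)\wedge\frac1{2d+1}\;,\qquad\CE_t(z):=u_t(z)\wedge e^{-(\gc+\eta)z}\;.
\]

\begin{lemma}\label{l:apriori}
We have $\E[M_t(Q)^\alpha]\le C$, and hence $v_t(z)\le C$. Moreover, for every $\kappa>0$,
\begin{align}
v_t(z)&\le C\,e^{-\eta\abs z+\eta^2t}\;,\label{e:exp}\\
v_t(z)&\le C_\kappa\,(1+\abs z)\,(1+t)^{-3/2+\kappa}\;.\label{e:ballot}
\end{align}
\end{lemma}

Since $u_t\le1$, we have $\CE_t(z)=u_t(z)$ for $z\le0$, and $e^{\gc z}\CE_t(z)\le e^{-\eta\abs z}$ for all $z$. Take a weighted geometric mean of the latter bound and \eqref{e:ballot}, applied with $\kappa/2$. This shows that for each $\kappa\in(0,1/2)$ there is $\eta_\kappa\in(0,\eta]$ with
\begin{equation}\label{e:error}
\CE_t(z)\le C_\kappa\,(1+t)^{-3/2+\kappa}\,e^{-\gc z-\eta_\kappa\abs z}\;.
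\end{equation}
Also, $v_t\le C$ implies $u_t^2\le C\CE_t$.

\begin{lemma}\label{l:pair}
If the Borel sets $A,A'$ lie in a common cube of side $3$ and on opposite sides of a hyperplane $\{x_i=\mathrm{const}\}$, then
\[
\E\bigl[h\bigl(e^{-\gamma z}M_t(A)\bigr)\,h\bigl(e^{-\gamma z}M_t(A')\bigr)\bigr]\le C\,e^{-(\gc+1)z}\;.
\]
\end{lemma}

\begin{lemma}\label{l:linear}
Let $A$ be a cube of side in $[1,3]$, let $\chi$ be a deterministic function that is $\Lambda$-Lipschitz on $A+B(0,1)$, and let $z$ be the value of $\chi$ at some point of $A$. Then
\[
\biggl|\E\biggl[h\biggl(\int_Ae^{-\gamma\,\rho_{e^{-t}}*\chi}\,dM_t\biggr)\biggr]-\int_Au_t(\chi(x))\,dx\biggr|\le C\,e^{C\Lambda}\,\CE_t(z)\;.
\]
\end{lemma}

\begin{lemma}\label{l:growth}
For every $\beta\in(\alpha,1)$, we have $\E[M_t(Q)^\beta]\to\infty$ as $t\to\infty$.
\end{lemma}

\subsection{Proof of Theorem~\ref{t:main}}

We assume Proposition~\ref{p:main} and begin with the reference field. Let $\mu^\star_t:=t^{3\gamma/(2\gc)}M_t$.

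\begin{lemma}\label{l:star}
For every step function $f$ and every bounded $\CF_\infty$-measurable $H$,
\begin{equation}\label{e:star}
\lim_{t\to\infty}\E\bigl[He^{-\mu^\star_t(f)}\bigr]=\E\bigl[He^{-c_\star\mu^\star_{\gc}(f^\alpha)}\bigr]\;.
\end{equation}
\end{lemma}

\begin{proof}
Choose $r\in\mathbb N\log2$ with $\abs{r-\sqrt t}\le1$, and put $\tau:=t-r$. Since $\E[H\,|\,\CF_r]\to H$ in $L^1$, it suffices to show that $\E[e^{-\mu^\star_t(f)}\,|\,\CF_r]\to e^{-c_\star\mu^\star_{\gc}(f^\alpha)}$ in probability. On $S:=\{f>0\}$, define $w:=\frac3{2\gc}\log t+\frac1\gamma\log f$, so that $e^{\gc w}=t^{3/2}f^\alpha$.

\step1 We first linearise the conditional Laplace transform. For large $t$, the set $e^rS$ is, up to a null set, a union of $O(e^{dr})$ unit lattice cubes $A$, inside each of which $w(e^{-r}\cdot)$ is a constant $w_A$. By \eqref{e:scaling},
\[
\mu^\star_t(f)=\sum_AN_A\;,\qquad N_A:=\int_Ae^{-\gamma\,\rho_{e^{-\tau}}*\chi_A}\,d\widetilde M_\tau\;,\qquad\chi_A:=-Y_r(e^{-r}\cdot)-w_A\;.
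\]
Let $x_A$ be the centre of $e^{-r}A$ and let $z_A:=-Y_r(x_A)-w_A$. Conditionally on $\CF_r$, Lemma~\ref{l:poisson} applies with $A\sim A'$ meaning $A\cap A'\ne\emptyset$. For $A'\sim A$ we have
\[
h(N_{A'})\le Ce^{CG_r(x_A)}\,h\bigl(e^{-\gamma z_A}\widetilde M_\tau(A')\bigr)\;.
\]
By Lemma~\ref{l:pair} and the bounds $h\le1$ and $u_\tau^2\le C\CE_\tau$, the error terms indexed by $A$ in Lemma~\ref{l:poisson} are thus at most $Ce^{CG_r(x_A)}\CE_\tau(z_A)$. By Lemma~\ref{l:linear}, the same quantity bounds the difference between $\E[h(N_A)\,|\,\CF_r]$ and $\int_Au_\tau(\chi_A)$. Therefore
\begin{gather*}
\bigl|\E[e^{-\mu^\star_t(f)}\,|\,\CF_r]-e^{-\Theta_t}\bigr|\le C\sum_Ae^{CG_r(x_A)}\,\CE_\tau(z_A)\;,\\
\text{where}\qquad\Theta_t:=e^{dr}\int_Su_\tau\bigl(-Y_r(x)-w(x)\bigr)\,dx\;.
\end{gather*}
By \eqref{e:error} with $\kappa=1/10$ and \eqref{e:tilt} with $q=2$, the expectation of this error is at most
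\[
C\,t^{1/10}\sup_{y\in\R}\E\bigl[e^{-2\eta_\kappa\abs{B_r+y}}\bigr]^{1/2}\le C\,t^{1/10}\,r^{-1/4}\longrightarrow0\;.
\]

\step2 It remains to find the limit of $\Theta_t$. With $W_r(dx):=e^{\gc Y_r(x)+dr}dx$, we have
\[
\Theta_t=\int_Sf^\alpha\;t^{3/2}v_\tau(-Y_r-w)\,dW_r\;.
\]
Since $w=O(\log t)$, Proposition~\ref{p:main} with $\kappa=1/10$ gives
\[
t^{3/2}v_\tau(-Y_r-w)=c_\star(t/\tau)^{3/2}\,(-Y_r)+O\bigl(t^{1/10}+(Y_r)_++\abs{Y_r}^3/t\bigr)\;.
\]
By Proposition~\ref{p:critical}(i), the contribution of the main term tends to $c_\star\mu^\star_{\gc}(f^\alpha)$. By Lemma~\ref{l:max}, the event $\Omega_t:=\{\sup_{s\le r,\,x\in S}Y_s(x)\le\log t\}$ has probability tending to $1$, and on it $(Y_r)_+\le\log t$. By \eqref{e:tilt0}, the expected contribution of the remainder on $\Omega_t$ is at most
\[
C\,t^{1/10}\,\P\Bigl(\max_{s\le r}B_s\le\log t\Bigr)+\frac Ct\,\E\abs{B_r}^3\le\frac{C\,t^{1/10}\log t}{\sqrt r}+\frac{C\,r^{3/2}}t\longrightarrow0\;.
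\]
Hence $\Theta_t\to c_\star\mu^\star_{\gc}(f^\alpha)$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix a non-negative $f\in C_c(D)$, a bounded $\sigma(X)$-measurable $H\ge0$, and a domain $D'$ containing the support of $f$ with $\overline{D'}\subset D$. Both $\bar\mu_{\gc}(f^\alpha)$ and, for small $\eps$, $\mu_{\gamma,(\eps)}(f)$ are functions of $X|_{D'}$. By conditioning, we may assume that $H$ is one too, and then work in the coupling of Proposition~\ref{p:coupling}.

\step1 For step functions compactly supported in $D'$, the two exponentials in \eqref{e:star} are eventually functions of $X^\star|_{D'}$. Conditioning on $X^\star|_{D'}$ shows that \eqref{e:star} holds for these step functions with any bounded random variable of the coupling in place of $H$. It then also holds for a \emph{random} step function with rational values and compact support in $D'$. Indeed, there are only countably many such functions, so we may sum over the events on which each is taken and use dominated convergence.

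\step2 Put $t:=\abs{\log\eps}$. By \eqref{e:mu} we have $\mu_{\gamma,(\eps)}(f)=\mu^\star_t(F_t)$, where by \eqref{e:var}
\[
F_t:=f\,e^{\gamma\rho_\eps*L-\frac{\gamma^2}2(\E[X_{(\eps)}^2]-t)}\longrightarrow F\;,\qquad F(x):=f(x)\,e^{\gamma L(x)-\frac{\gamma^2}2(c_\rho+g(x,x))}\;,
\]
uniformly, almost surely. Given $\delta>0$, choose random step functions $F^\pm$ as in Step~1, supported in a fixed compact subset of $D'$, such that $\|F^\pm-F\|_\infty\le\delta$ and, almost surely, $F^-\le F_t\le F^+$ for all large $t$. Applying Step~1 to $F^\pm$ and letting $\delta\to0$, we obtain
\[
\lim_{\eps\to0}\E\bigl[He^{-\mu_{\gamma,(\eps)}(f)}\bigr]=\E\bigl[He^{-c_\star\mu^\star_{\gc}(F^\alpha)}\bigr]\;.
\]
Since $\gamma\gc/2=\sqrt{d/2}\,\gamma$, identity \eqref{e:critrel} gives $\mu^\star_{\gc}(F^\alpha)=e^{-\gamma\gc c_\rho/2-dg^\star(0)}\,\bar\mu_{\gc}(f^\alpha)$. In view of \eqref{e:campbell}, the theorem follows with
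\[
a_{\gamma,\rho}^\alpha=\frac{\alpha\,c_\star}{\Gamma(1-\alpha)}\,e^{-\gamma\gc c_\rho/2-dg^\star(0)}\;,
\]
which depends on neither $D$ nor $g$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:main}}

\begin{proof}
Fix $\kappa\in(0,1/2)$ and write $\omega:=3/2-\kappa\in(1,3/2)$.

\step1 We show that $v$ almost solves the heat equation. Let $s\in[0,1]$. Apply \eqref{e:scaling} to $M_{t+s}(Q)$, condition on $\CF_s$, and use Lemma~\ref{l:linear} with $A=e^sQ$, $\chi=z-Y_s(e^{-s}\cdot)$ and $\Lambda=G_s(0)$. By stationarity,
\[
\bigl|u_{t+s}(z)-e^{ds}\,\E[u_t(z-Y_s(0))]\bigr|\le C\,\E\bigl[e^{CG_s(0)}\CE_t(z-Y_s(0))\bigr]\;.
\]
Multiply by $e^{\gc z}$. Using \eqref{e:tilt0} on the left, and \eqref{e:error} and \eqref{e:tilt} on the right, we get
\begin{equation}\label{e:heat}
\abs{v_{t+s}(z)-P_sv_t(z)}\le C(1+t)^{-\omega}e^{-\eta_\kappa\abs z}\;.
\end{equation}
Set $\Delta_0:=v_0$ and $\Delta_k:=v_k-P_1v_{k-1}$ for $k\ge1$, so that $v_n=\sum_{k\le n}P_{n-k}\Delta_k$. By \eqref{e:heat}, and by \eqref{e:exp} when $k=0$,
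\begin{equation}\label{e:defect}
\abs{\Delta_k(y)}\le C(1+k)^{-\omega}e^{-\eta_\kappa\abs y}\;.
\end{equation}
The moments $m_k:=\int y\,\Delta_k(y)\,dy$ are thus $O((1+k)^{-\omega})$. Since $P_s$ preserves first moments,
\begin{equation}\label{e:m}
m:=\sum_{k\ge0}m_k=\lim_{n\to\infty}\int y\,v_n(y)\,dy=\lim_{n\to\infty}\int y_+\,v_n(y)\,dy\in[0,\infty)\;.
\end{equation}
The last equality follows by dominated convergence from $v_n(y)\le e^{\gc y}$ and \eqref{e:ballot}.

\step2 We derive the asymptotics. Let $t\ge2$; all errors in this step are uniform in $z\ge0$. Two applications of \eqref{e:heat} carry us from time $\lfloor t\rfloor-1$ to time $t$, so that
\[
v_t=\sum_{k\le t-1}P_{t-k}\Delta_k+O(t^{-\omega})\qquad\text{uniformly on }\R\;.
\]
Let $\psi_\tau(z):=-p_\tau'(z)=(2\pi)^{-1/2}\tau^{-3/2}z\,e^{-z^2/(2\tau)}$. By scaling, $\abs{\psi_\tau}\le C\tau^{-1}$ and $\abs{\partial_\tau\psi_\tau}\le C\tau^{-2}$, and Taylor's formula gives
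\[
p_\tau(z-y)-p_\tau(z+y)=2y\,\psi_\tau(z)+O(\abs y^3\tau^{-2})\;.
\]
Since $\sum_{k\le t-1}(1+k)^{-\omega}(t-k)^{-2}=O(t^{-\omega})$, it follows from \eqref{e:defect} that
\[
v_t(z)-v_t(-z)=2\sum_{k\le t-1}m_k\,\psi_{t-k}(z)+O(t^{-\omega})\;.
\]
The sum differs from $m\,\psi_t(z)$ by at most a constant times
\[
\sum_{k\le t/2}\frac{k\,\abs{m_k}}{t^2}+\sum_{t/2<k\le t-1}\frac{\abs{m_k}}{t-k}+\sum_{k>t/2}\frac{\abs{m_k}}t\le C\,t^{-\omega}\log t\;.
\]
Finally, \eqref{e:ballot} gives $v_t(-z)\le e^{-\gc z}\wedge C(1+z)t^{-\omega}\le Ct^{-\omega}\log t$. As $\kappa$ is arbitrary, this proves the estimate of the proposition with $c_\star:=\sqrt{2/\pi}\,m$.

\step3 We show that $m>0$. For $\ell\ge0$, the function $y\mapsto(y-\ell)_+$ is convex, so $P_1$ can only increase it. Hence
\[
\int(y-\ell)_+\,v_k\,dy\le\int(y-\ell)_+\,P_1v_k\,dy=\int(y-\ell)_+\,(v_{k+1}-\Delta_{k+1})\,dy\;.
\]
Iterating over $k\ge n$ and using \eqref{e:defect} and \eqref{e:m}, we find
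\[
\int_{\ell+1}^\infty v_n\,dy\le\int(y-\ell)_+\,v_n\,dy\le m+Ce^{-\eta_\kappa\ell}\qquad\text{for all }n\ge0\text{ and }\ell\ge0\;.
\]
Suppose that $m=0$, and fix $\theta\in(0,\eta_\kappa)$. The last bound and $v_n(y)\le e^{\gc y}$ show that $\int e^{\theta y}v_n(y)\,dy$ is bounded in $n$. But with $\beta:=(\gc+\theta)/\gamma\in(\alpha,1)$, a shift of the variable $y$ gives
\[
\int e^{\theta y}v_n(y)\,dy=\E[M_n(Q)^\beta]\int e^{\gamma\beta y}\,h(e^{-\gamma y})\,dy\;,
\]
which tends to infinity by Lemma~\ref{l:growth}. This contradiction completes the proof.
\end{proof}

\section{Estimates on a single cube}\label{s:estimates}

We now prove Lemmas~\ref{l:apriori}--\ref{l:growth}. Each proof uses only Section~\ref{s:prelim} and the lemmas before it.

\subsection{One-point bounds}

\begin{proof}[Proof of Lemma~\ref{l:apriori}]
Cut $Q$ into $\lceil e^t\rceil^d$ equal cubes $I$ with centres $x_I$. By \eqref{e:local} with $s=t$,
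\[
M_t(I)\le e^{\gamma Y_t(x_I)+CG_t(x_I)}\,\widetilde M_0(e^tI)\;,\qquad\text{where}\quad\E[\widetilde M_0(e^tI)]\le C\;.
\]
So \eqref{e:tilt} gives $\E[M_t(Q)^\alpha]\le\sum_I\E[M_t(I)^\alpha]\le C$, and $v_t\le C$ follows from $h(a)\le a^\alpha$.

Next, since $h(a)\le1\wedge a$ and $\eta\le\gc\wedge(\gamma-\gc)$,
\[
\E\bigl[h(e^{-\gamma z}M_t(I))\,\big|\,\CF_t\bigr]\le C\,e^{CG_t(x_I)}\,e^{\gc(Y_t(x_I)-z)-\eta\abs{Y_t(x_I)-z}}\;.
\]
Let $b\in(0,\infty]$ and $q>1$. Outside the event of Lemma~\ref{l:max}, we have $Y_s(x_I)\le b$ for all $s\le t$ and all $I$. Subadditivity of $h$ and \eqref{e:tilt} therefore yield
\begin{equation}\label{e:onepoint}
v_t(z)\le C(1+t)\,e^{-\gc(b-z)}+C_q\,\E\Bigl[e^{-q\eta\abs{B_t-z}}\,;\ \max_{s\le t}B_s\le b\Bigr]^{1/q}\;.
\end{equation}
Taking $b=\infty$ and $q=2$, and using $\abs{B_t-z}\ge\abs z-\abs{B_t}$, proves \eqref{e:exp}.

For \eqref{e:ballot} we may assume that $t\ge2$. Let $\ell:=2\log t$. If $z\le-\ell$, then $v_t(z)\le e^{-\gc\ell}\le t^{-2}$. Otherwise take $b=z+\ell$, so that the first term in \eqref{e:onepoint} is $O(t^{-3/2})$. By the reflection principle, on the event $\{\max_{s\le t}B_s\le b\}$ the variable $B_t$ has density
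\[
p_t(y)\bigl(1-e^{-2b(b-y)/t}\bigr)\le C\,b\,(b-y)\,t^{-3/2}\;,\qquad y\le b\;.
\]
The expectation in \eqref{e:onepoint} is thus at most $C(1+\abs z)\,\ell^2\,t^{-3/2}$. Now take $q$ close to $1$.
\end{proof}

\subsection{Adjacent sets and linearisation}

\begin{proof}[Proof of Lemma~\ref{l:pair}]
Let $p:=(\gc+1)/(2\gamma)$, and note that $p\le\alpha$. Since $h(a)\le a^p$, it suffices to show that $\E[(M_t(A)M_t(A'))^p]\le C$.

Put $j_0:=\lfloor t/\log2\rfloor$. For almost every $(x,y)\in A\times A'$, let $j\in\{0,\dots,j_0\}$ be the first level at which the dyadic cubes $I\ni x$ and $I'\ni y$ of side $2^{-j}$ are disjoint, with $j=j_0$ if there is none. The products $I\times I'$ obtained in this way cover $A\times A'$ up to a null set. If $j\ge1$, the parents of $I$ and $I'$ meet, so $x$ and $y$ are within $4\sqrt d\,2^{-j}$ of each other, and hence of the separating hyperplane. There are therefore at most $C2^{(d-1)j}$ pairs of level $j$.

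Fix such a pair, let $s:=j\log2$, and let $x_I$ be the centre of $I$. We have
\[
\E\bigl[\bigl(\widetilde M_{t-s}(e^sI)\,\widetilde M_{t-s}(e^sI')\bigr)^p\bigr]\le C\;.
\]
Indeed, either the two unit cubes are disjoint and we use independence and Lemma~\ref{l:apriori}, or $t-s\le1$ and we use the Cauchy--Schwarz inequality. By \eqref{e:local}, and by \eqref{e:tilt} with $q=3/2$,
\[
\E\bigl[(M_t(I)M_t(I'))^p\bigr]\le C\,\E\bigl[e^{(\gc+1)Y_s(x_I)+CG_s(x_I)}\bigr]\le C\,e^{-ds+3s/4}\;.
\]
By subadditivity of $a\mapsto a^p$, we conclude that $\E[(M_t(A)M_t(A'))^p]\le C\sum_j2^{-j/4}\le C$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:linear}]
In this proof, $O(\cdot)$ hides factors $Ce^{C\Lambda}$. Write $N(J):=\int_Je^{-\gamma\,\rho_{e^{-t}}*\chi}\,dM_t$ for $J\subset A$. We have
\begin{equation}\label{e:lip}
\abs{\rho_{e^{-t}}*\chi(y)-\chi(x)}\le C\Lambda\bigl(\abs{x-y}+e^{-t}\bigr)\;,\qquad x,y\in A\;,
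\end{equation}
so $h(N(J))=O(h(e^{-\gamma z}M_t(J)))$. In particular, both terms in the statement are $O(u_t(z))$. It remains to show that their difference is $O(e^{-(\gc+\eta)z})$ when $z\ge0$.

Cut $A$ into pieces $J$ along a grid of mesh $1/n$, where $n\ge1$ is an integer. All but $O(n^{d-1})$ of the pieces are full cubes of side $1/n$. By \eqref{e:bonf} and Lemma~\ref{l:pair},
\begin{equation}\label{e:add}
\E[h(N(A))]=\sum_J\E[h(N(J))]+O\bigl(n^{2d}e^{-(\gc+1)z}\bigr)\;.
\end{equation}
Now apply the same identity to $Q$ and to a constant function $y$ in place of $\chi$. By stationarity, every cube $J$ of side $1/n$ satisfies
\begin{equation}\label{e:small}
\bigl|\E[h(e^{-\gamma y}M_t(J))]-n^{-d}u_t(y)\bigr|\le C\,n^d\,e^{-(\gc+1)y}\;.
\end{equation}
Let $\delta:=1/n+e^{-t}$. If $J$ is a full piece and $x\in J$, then \eqref{e:lip} and the bound $h(\lambda a)\le\lambda h(a)$ for $\lambda\ge1$ give $h(N(J))=(1+O(\delta))\,h(e^{-\gamma\chi(x)}M_t(J))$. Using \eqref{e:small} with $y=\chi(x)$ and averaging over $x\in J$, we obtain
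\[
\E[h(N(J))]=\int_Ju_t(\chi(x))\,dx+O\bigl(\delta\,n^{-d}u_t(z)+n^de^{-(\gc+1)z}\bigr)\;.
\]
For the other pieces the same holds with $\delta$ replaced by $1$, as one sees by enlarging $J$ to a full cube and using \eqref{e:small} as an upper bound. Inserting this into \eqref{e:add}, the difference we wish to bound is
\[
O\bigl((n^{-1}+e^{-t})\,u_t(z)+n^{2d}e^{-(\gc+1)z}\bigr)\;.
\]
Take $n=\lceil e^{z/(2d+1)}\rceil$. Since $u_t(z)\le Ce^{-\gc z}$, the two terms involving $n$ are $O(e^{-(\gc+\eta)z})$. So is $e^{-t}u_t(z)$, by \eqref{e:exp}.
\end{proof}

\subsection{Growth of higher moments}

\begin{proof}[Proof of Lemma~\ref{l:growth}]
Write $\gamma\beta=\gc+\theta$ with $\theta>0$, and let $Z:=X^\star_{(e^{-t})}$. The covariance of $X^\star$ is $\log_+(1/\abs{x-y})+O(1)$. Convolving twice with the mollifier shows that $Z$ has covariance $K(x-y)$, where $K(x)=t\wedge\log_+(1/\abs x)+O(1)$. We start from the identity
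\[
M_t(Q)^\beta=\int_Qe^{dt+\gamma\beta(Z(x)-\gc t)}\,\bigl(e^{-\gamma(Z(x)-\gc t)}M_t(Q)\bigr)^{\beta-1}\,dx\;.
\]
The first factor has mean $e^{\theta^2t/2+O(1)}$, and weighting $\P$ by it adds $\gamma\beta K(\cdot-x)$ to $Z$. Therefore
\[
\E[M_t(Q)^\beta]\ge c\,e^{\theta^2t/2}\int_Q\E\bigl[T_x^{\beta-1}\bigr]\,dx\;,\qquad T_x:=e^{-\gamma Z(x)-\gamma\theta t}\int_Qe^{\gamma(\gc+\theta)K(y-x)}\,M_t(dy)\;.
\]
Splitting the last integral into shells around $x$ and using \eqref{e:local} with $s=j$, we get
\begin{align*}
T_x&\le C\,e^{-\gamma Z(x)-\gamma\theta t}\sum_{j=0}^{\lfloor t\rfloor}e^{\gamma(\gc+\theta)j}\,M_t\bigl(x+e^{-j}[-1,1]^d\bigr)\\
&\le C\sum_{j=0}^{\lfloor t\rfloor}e^{\gamma X^\star_j(x)-\gamma Z(x)+CG_j(x)}\,\zeta_j\;,
\end{align*}
where $\zeta_j$ has the law of $M_{t-j}([-1,1]^d)$. By the Gaussian tail bound and Lemmas~\ref{l:tilt} and~\ref{l:apriori}, each of $X^\star_j(x)$, $-Z(x)$, $G_j(x)$ and $\log\zeta_j$ exceeds $t^{2/3}$ with probability at most $Ce^{-ct^{1/3}}$. For large $t$, a union bound gives $T_x\le e^{Ct^{2/3}}$ with probability at least $1/2$. Since $\beta<1$, we conclude that $\E[M_t(Q)^\beta]\ge c\,e^{\theta^2t/2-Ct^{2/3}}$, which tends to infinity.
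\end{proof}

\end{document}
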